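\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Touch}{\operatorname{Touch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{The Farthest and Higher-Order Voronoi Diagrams of\\ Line Segments in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of the farthest Voronoi diagram of $n$ lines or line segments in $\R^3$ was known only to lie between $\Omega(n^2)$ and $O(n^{3+\eps})$.
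We prove that it is $O(n^{2+\eps})$.
In every fixed dimension $d$ the bound is $O(n^{d-1+\eps})$, which is tight up to the $\eps$.
It holds for arbitrary convex sites of constant description complexity, which may intersect.
More generally, the Voronoi diagrams of the $j$ highest orders have $O(j^2n^{d-1+\eps})$ faces in total, and a construction with line segments shows that this is also tight up to the $\eps$.
Thus the planar bound $k(n-k)$ becomes $k(n-k)n^{d-2}$ for most orders $k\geq n/2$, up to a factor $n^\eps$.
The upper bounds remain valid under every semi-algebraic convex distance function.
\end{abstract}

\section{Introduction}

The \emph{order-$k$ Voronoi diagram} of a set $S$ of $n$ sites in $\R^d$ groups together the points of space that have the same $k$ nearest sites.
Its two extremes are the \emph{nearest-site} diagram ($k=1$) and the \emph{farthest-site} diagram ($k=n-1$).

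In the plane, the size of these diagrams is well understood.
It is $O(k(n-k))$ for points~\cite{Lee82}.
Aurenhammer et al.~\cite{ADK06} proved that the farthest diagram of line segments has linear size, even if the segments cross.
Papadopoulou and Zavershynskyi~\cite{PZ14} obtained $O(k(n-k))$ for non-crossing segments, and for arbitrary segments when $k\geq n/2$.
These proofs rest on Euler's formula for planar graphs.

For $d\geq3$, the farthest diagram of points has worst-case complexity $\Theta(n^{\lceil d/2\rceil})$~\cite{Seidel87}, but the picture for lines and segments has remained incomplete.
The best upper bound has been Sharir's $O(n^{d+\eps})$ bound for arbitrary envelopes of $d$-variate algebraic functions~\cite{Sharir94}.
Barequet et al.~\cite{BPS24} analyzed the \emph{unbounded} features of the order-$k$ diagram.
They proved that there are $O(\min\{k,n-k\}n^{d-1})$ of them, and that this is tight for $n-k=O(1)$.
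In $\R^3$, the resulting gap between $\Omega(n^2)$ and $O(n^{3+\eps})$ is the farthest-site counterpart of a well-known open problem~\cite{MO01}, and it motivates recent studies of the diagram of four lines~\cite{PW26} and of a collapse process for the farthest diagram~\cite{PSW26}.
Near-quadratic bounds are known in restricted settings, such as polyhedral distance functions~\cite{APS21,Chew98} or, for the nearest-site diagram, lines with a fixed number of orientations~\cite{KS03}.

In this paper we close the gap for the farthest diagram, up to a factor $n^\eps$, in all dimensions.
We show that its complexity is $O(n^{d-1+\eps})$ for lines, segments, flats, simplices, balls, or any other convex sites of constant description complexity.
Thus the whole diagram is, in the worst case, hardly larger than its unbounded part.
The sites may intersect, and no assumption is made on their orientations, spread or coordinates.
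For the $j$ highest orders together we obtain $O(j^2n^{d-1+\eps})$ faces, compared with the $O(jn^{d+\eps})$ that follows from~\cite{Sharir94} by random sampling.
We also construct segments whose order-$k$ diagram has $\Omega((n-k)n^{d-1})$ regions, for any $k\geq n/2$ with $n-k\geq 4d$.

The only metric ingredient of the upper bound is the \emph{ray property}: a point that moves straight away from its farthest site keeps that site as its farthest~\cite{ADK06,BPS24,PZ14}.
This property survives when a site is replaced by an infinite semi-algebraic family of sites, which we call a \emph{bundle}.
We prove that a diagram with too many faces yields a large $d$-dimensional grid of bundles, although the sites themselves need not form one.
We then push the grid along rays onto a single hypersurface, where there is no room for it.

Several of our tools are borrowed.
The grids are finite versions of the ICT patterns of model theory, whose relation to the counting of sign patterns is studied in~\cite{GH11,KOU11}.
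Replacing a finite set by an uncrossed semi-algebraic cell is a standard step in semi-algebraic Ramsey theory~\cite{APPRS05,CGS20}.
Obtaining expansion from a densest substructure is standard in extremal graph theory, see e.g.,~\cite{KS96}.

Section~\ref{sec:prelim} collects definitions and known facts.
Section~\ref{sec:ray} shows that large grids do not exist, and Section~\ref{sec:extract} shows how to extract them.
The complexity bounds follow in Section~\ref{sec:complexity}, and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:ext} treats other distance functions and moving sites, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix $d\geq 2$ and a semi-algebraic family of nonempty closed convex subsets of $\R^d$, called \emph{sites}.
We identify a site with its vector of parameters, so that the family is a semi-algebraic set $\cU\subseteq\R^p$.
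The input is a set $S\subseteq\cU$ of $n$ sites.
A semi-algebraic set has \emph{bounded complexity} if the number and the degrees of its defining polynomials are bounded in terms of $d$ and the family alone.
We write $[t]=\{1,\dots,t\}$, and $\dist(x,s)$ for the Euclidean distance from a point $x$ to a site $s$.

A \emph{ball} is a pair $y=(x,r)$ with $x\in\R^d$ and $r>0$.
A site $s$ is \emph{far from} $y$ if $\dist(x,s)>r$, and it \emph{touches} $y$ if $\dist(x,s)=r$.
The corresponding subsets of $S$ are $\Far(y)$ and $\Touch(y)$.
The order-$k$ Voronoi region of a $k$-element set $H\subset S$ is
\[
V_k(H,S)=\{x \mid \dist(x,s)<\dist(x,s')\text{ for all }s\in H,\ s'\in S\setminus H\}.
\]
It consists of the centers of the balls $y$ with $\Far(y)=S\setminus H$.

The \emph{arrangement} of $S$ has a \emph{face} for each connected component of each set of balls with the same pair $(\Far(y),\Touch(y))$.
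The \emph{level} of the face is $|\Far(y)|$.
Let $j=n-k$.
The faces of the order-$k$ Voronoi diagram $\cV_k(S)$ are the projections to $\R^d$ of the faces of the arrangement for which either
\[
|\Far(y)|=j\text{ and }\Touch(y)=\emptyset,\quad\text{or}\quad |\Far(y)|<j<|\Far(y)|+|\Touch(y)|.
\]
The former are the components of the regions, and the latter form their boundaries.
Points that lie in more than $k$ sites, if there are any, are left out.
The \emph{complexity} of the diagram is its number of faces of all dimensions.
When counting faces we make the usual \emph{general position assumption} that no ball touches more than $d+1$ sites.
It is not used before Lemma~\ref{lem:faces}.

\begin{definition}
A \emph{bundle} is a nonempty semi-algebraic set $C\subseteq\cU$.
Its distance function is $f_C(x)=\sup_{s\in C}\dist(x,s)$.
The bundle is \emph{far from} a ball $(x,r)$ if at least one of its members is, that is, if $f_C(x)>r$.
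\end{definition}

The members of a bundle need not belong to $S$.
The function $f_C$ is either $1$-Lipschitz or identically $\infty$.

\begin{lemma}[Ray property]\label{lem:ray}
Let $s$ be a site and $x\notin s$.
There is a ray $R$ from $x$ with the following property.
If $C$ is a bundle and $f_C(x)<\dist(x,s)$, then $f_C(x')<\dist(x',s)$ for all $x'\in R$.
\end{lemma}
\begin{proof}
Let $R$ point directly away from the point of $s$ nearest to $x$.
Since $s$ is convex, $\dist(\cdot,s)$ grows at unit speed along $R$, while $f_C$ grows at most at unit speed.
\end{proof}

We use the following known facts.
A set \emph{crosses} a cell if it meets the cell without containing it.
\begin{enumerate}
\item[(F1)] A set defined from sets of bounded complexity by a first-order formula of bounded size has bounded complexity.
A set of bounded complexity has $O(1)$ connected components, and its boundary lies in the zero set of a nonzero polynomial of bounded degree~\cite{BPR06}.
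\item[(F2)] Any $N$ subsets of $\R^d$ of bounded complexity induce $O(N^{d-1})$ membership patterns on the zero set of a nonzero polynomial of bounded degree~\cite{BPR96}.
\item[(F3)] Given $N$ subsets of $\R^q$ of bounded complexity, possibly with repetitions, and any $\rho\geq1$, the space $\R^q$ can be covered by $O(\rho^c)$ cells of bounded complexity, each crossed by at most $N/\rho$ of the sets~\cite{CEGS91,CGS20}.
The exponent $c$ and the complexity of the cells do not depend on $N$ or $\rho$.
\item[(F4)] Let $t$ be large in terms of $t'$, $d$ and the number of colors.
For any coloring of the $d$-tuples of $3$-element subsets of $[t]$, there are $t'$-element sets $I_1,\dots,I_d\subseteq[t]$ such that all tuples $(A_1,\dots,A_d)$ with $A_i\subseteq I_i$ have the same color~\cite{GRS90}.
\item[(F5)] Let $t$ be large in terms of $t'$, $e$ and $\delta>0$.
Every subset of $[t]^e$ of density at least $\delta$ contains a product of $e$ sets of size $t'$~\cite{Erdos64}.
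\end{enumerate}

\section{Grids and the Ray Property}\label{sec:ray}

\begin{definition}
A \emph{$t$-grid of depth $e$} consists of balls $y(a)=(x(a),r(a))$, $a\in[t]^e$, and bundles $C_{i,l}$, $i\in[e]$, $l\in[t]$, such that
\[
C_{i,l}\text{ is far from }y(a)\iff a_i=l.
\]
The bundles $C_{i,1},\dots,C_{i,t}$ form \emph{row} $i$.
\end{definition}

Keeping $t'$ indices in each row and renumbering them in order gives a \emph{$t'$-subgrid}.
In this section all grids have depth $d$ and their bundles have bounded complexity.
We show that such a grid has bounded size.
The first step is to enclose each prefix and each suffix of a row in a single bundle.

\begin{lemma}\label{lem:prefix}
If $t$ is large in terms of $t'$, then every $t$-grid has a $t'$-subgrid with bundles $P_{i,l}$ and $Q_{i,l}$ of bounded complexity such that
\begin{enumerate}
\item $P_{i,l}\supseteq C_{i,l'}$ for $l'\leq l$, and $P_{i,l}$ is not far from $y(a)$ if $a_i>l$;
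\item $Q_{i,l}\supseteq C_{i,l'}$ for $l'\geq l$, and $Q_{i,l}$ is not far from $y(a)$ if $a_i<l$.
\end{enumerate}
\end{lemma}
\begin{proof}
The properties pass to subgrids.
It therefore suffices to construct the bundles $P_{i,l}$ for one row $i$, and to apply this construction $2d$ times, reversing the order of the row for the bundles $Q_{i,l}$.

All bundles of the grid belong to one semi-algebraic family $\{C_w\mid w\in\R^q\}$ of subsets of $\cU$, of bounded complexity.
Keep any $t'$ indices in each row other than $i$.
In row $i$ we choose $t'$ indices in decreasing order from a pool, which is initially $[t]$.

At each step, consider the at most $t'^d$ balls $y(a)$ for which $a_i$ has already been chosen.
Each defines the set of those $w$ for which $C_w$ is far from it.
By (F3) with $\rho>t'^d$, we can cover $\R^q$ by cells that none of these sets crosses, and the number of cells is bounded in terms of $t'$.
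Let $Z$ be a cell that contains the parameters of the largest number of bundles $C_{i,l}$ with $l$ in the pool, and remove all other indices from the pool.
Choose the largest remaining index $l$, remove it from the pool, and set $P_{i,l}=\bigcup_{w\in Z}C_w$.

This bundle has bounded complexity by (F1).
It contains $C_{i,l}$ and all bundles of the row that are chosen later.
It is not far from any of the balls considered, because $C_{i,l}$ is not and $Z$ is not crossed.
For large $t$ the pool lasts for $t'$ steps.
\end{proof}

Suppose that each $a\in[t]^d$ is given a value $\nu(a;0)\in[0,\infty]$, and a value $\nu(a;i,l)\in[0,\infty]$ for each $i\in[d]$ and $l\neq a_i$.
We say that $\nu(a;0)$ has \emph{kind} $0$.
The value $\nu(a;i,l)$ has kind $(i,+)$ if $l>a_i$, and kind $(i,-)$ if $l<a_i$.

\begin{lemma}\label{lem:kind}
If $t$ is large in terms of $t'\geq3$, then there is a $t'$-subgrid with a \emph{minimal kind}: for every $a$, each value of this kind at $a$ is at most each value of any other kind at $a$.
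The same holds if kind $0$ is omitted.
\end{lemma}
\begin{proof}
A comparison of two values at $a$ involves at most three indices in each row.
Color a $d$-tuple of $3$-element sets by the outcomes of all comparisons that use only its indices.
Apply (F4), and then drop the two largest indices of each row, which serve to complete smaller sets to triples.
Now the outcome of a comparison depends only on the relative order of its indices within each row.
For two values of different kinds, this order is determined by the kinds.
Take an $a$ at which all kinds occur.
The kind of a smallest value at $a$ is minimal.
\end{proof}

\begin{theorem}\label{thm:nogrid}
There is a constant $t_0$, depending only on $d$, the family of sites and the bound on the complexity of the bundles, such that no $t_0$-grid of depth $d$ exists.
\end{theorem}
\begin{proof}
Suppose that arbitrarily large grids exist.
We pass to subgrids several times, and $t$ always denotes the current size, which can be kept arbitrarily large.
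By Lemma~\ref{lem:prefix} we have the bundles $P_{i,l}$ and $Q_{i,l}$.
For $l\neq a_i$ put
\[
\bigl(H(a;i,l),\,\bar H(a;i,l)\bigr)=
\begin{cases}(P_{i,l},\,Q_{i,l})&\text{if }l>a_i,\\ (Q_{i,l},\,P_{i,l})&\text{if }l<a_i.\end{cases}
\]
Thus $H(a;i,l)$ contains $C_{i,a_i}$, while $\bar H(a;i,l)$ is not far from $y(a)$.

\emph{A reference function.}
Apply Lemma~\ref{lem:kind} to the values $f_{H(a;i,l)}(x(a))$, without kind $0$.
After renumbering the rows and possibly reversing one of them, the minimal kind is $(d,+)$.
Fix $P=P_{d,t}$ and delete the last index of every row.
For a bundle $H$ let
\[
A(H)=\{x\mid f_H(x)\geq f_P(x)\}.
\]
This set is closed, and it has bounded complexity if $H$ does.
By the minimality of $(d,+)$,
\begin{equation}\label{eq:start}
x(a)\in A(H(a;i,l))\qquad\text{for all }a,\text{ all }i<d,\text{ and all }l\neq a_i.
\end{equation}

\emph{The rays.}
For each $a$ choose a site $s(a)\in C_{d,a_d}$ that is far from $y(a)$.
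Let $R(a)$ be the ray of Lemma~\ref{lem:ray} for $s(a)$ and $x(a)$.
Since $f_{\bar H(a;i,l)}(x(a))\leq r(a)<\dist(x(a),s(a))$, we have
\[
f_{\bar H(a;i,l)}<\dist(\cdot,s(a))\quad\text{on }R(a),\qquad\text{for all }i\text{ and all }l\neq a_i.
\]
The site $s(a)$ belongs to $P$, so
\begin{equation}\label{eq:never}
R(a)\cap A(\bar H(a;i,l))=\emptyset.
\end{equation}
It also belongs to $H(a;d,l)$.
Hence, with $E_l=\{x\mid f_{P_{d,l}}(x)>f_{Q_{d,l}}(x)\}$,
\begin{equation}\label{eq:last}
R(a)\subseteq E_l\ \text{ if }l>a_d,\qquad R(a)\cap E_l=\emptyset\ \text{ if }l<a_d.
\end{equation}

\emph{The first exit.}
For a closed set $A\ni x(a)$, the \emph{exit time} of $R(a)$ is the length of the longest initial piece of $R(a)$ contained in $A$.
If it is finite, then the end of this piece, the \emph{exit point}, lies on $\partial A$.
Let $W$ be a closed Euclidean ball containing all points $x(a)$.
Let $\nu(a;0)$ be the exit time from $W$.
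For $i<d$ let $\nu(a;i,l)$ be the exit time from $A(H(a;i,l))$, which is defined by~\eqref{eq:start}.
Let $\nu(a;d,l)=\infty$.
Apply Lemma~\ref{lem:kind} again.
As $\nu(a;0)$ is finite, the minimal kind has finite values and does not belong to row $d$.
Define
\[
A^*=W,\qquad A^*=A(P_{i,t}),\qquad\text{or}\qquad A^*=A(Q_{i,1}),
\]
according to whether the minimal kind is $0$, $(i,+)$, or $(i,-)$.

Consider the vectors $a$ whose coordinates are all even and less than $t$.
For each of them, let $w(a)\in\partial A^*$ be the exit point of $R(a)$ from $A^*$.
The exit time from $A^*$ is a value of the minimal kind.
Therefore
\begin{equation}\label{eq:still}
w(a)\in A(H(a;i,l))\quad\text{whenever $i<d$ and $\nu(a;i,l)$ is not of the minimal kind.}
\end{equation}

\emph{Counting patterns.}
Let $a\neq a'$ be two such vectors, say $a_i<a'_i$, and take $l$ strictly between $a_i$ and $a_i'$.
If $i=d$, then $E_l$ contains $w(a)$ but not $w(a')$, by~\eqref{eq:last}.
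If $i<d$, then at least one of the kinds $(i,+)$ and $(i,-)$ is not the minimal kind chosen above.
In the first case $A(P_{i,l})$ contains $w(a)$ but not $w(a')$, by~\eqref{eq:still} and~\eqref{eq:never}.
In the second case $A(Q_{i,l})$ contains $w(a')$ but not $w(a)$.

So the $O(t)$ sets $E_l$, $A(P_{i,l})$, $A(Q_{i,l})$ induce at least $\lfloor (t-1)/2\rfloor^d$ membership patterns on $\partial A^*$.
All these sets, and $A^*$, have bounded complexity.
By (F1) and (F2) there are only $O(t^{d-1})$ patterns, a contradiction for large $t$.
\end{proof}

\section{Extracting a Grid}\label{sec:extract}

We now construct a grid from a sufficiently rich set of tuples of sites, one row at a time.
Convexity plays no role in this section.
Fix an integer $b\geq1$.

A \emph{fiber} of $S^m$ in \emph{direction} $h\in[m]$ is a maximal set of tuples that agree outside coordinate $h$.
For $\cF\subseteq S^m$, let $L(\cF)$ be the number of fibers, over all $m$ directions, that meet $\cF$.
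We call $\cF$ \emph{$\gamma$-thick} if it is nonempty and $|\cF|\geq n^\gamma L(\cF)$.

\begin{definition}
An \emph{$(m,e,t)$-system} consists of a set $\cF\subseteq S^m$, bundles $C_{i,l}$ with $i\in[e]$ and $l\in[t]$, and balls $y(\sigma,a)$ with $\sigma\in\cF$ and $a\in[t]^e$, such that for every $\sigma\in\cF$:
\begin{enumerate}
\item the balls $y(\sigma,a)$ and the bundles $C_{i,l}$ form a $t$-grid of depth $e$;
\item for every $a$, the set $\Far(y(\sigma,a))$ contains all entries of $\sigma$ and has at most $b$ elements.
\end{enumerate}
The system is $\gamma$-thick if $\cF$ is.
\end{definition}

The bundles are common to all tuples, while each tuple has its own balls.
For $e=0$ each tuple has one ball and the first condition is void.
The next lemma trades one coordinate of the tuples for one row of the grid.

\begin{lemma}\label{lem:step}
For all $m\geq1$, $e\geq0$, $t'\geq1$ and $0<\gamma\leq1$ there are $t$ and $n_0$ with the following property.
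If $n\geq n_0$ and there is a $\gamma$-thick $(m,e,t)$-system, then there is a $(\gamma/4)$-thick $(m-1,e+1,t')$-system.
The bundles of its first $e$ rows come from the given system, and those of its last row have bounded complexity.
\end{lemma}
\begin{proof}
Let $c$ be the exponent in (F3) for sets of the form $\{s\in\cU\mid s\text{ is far from }y\}$.
We choose constants in the following order.
Put
\[
\kappa=\frac{\gamma}{2m},\qquad U=\Bigl\lceil\frac{4(c+1)}{\kappa}\Bigr\rceil+1,\qquad \eta=\frac1{4mU^2}.
\]
Take $t$ from (F5) for $t'$, $e$ and the density $4^{-U}$, and let $N=t^e$.
Let $M$ be such that every coloring of the pairs of $[M]$ with $8^N$ colors has a monochromatic set of size $t'+1$.
Put $K=4M/\eta$.
Choose $\rho$ so large that
\begin{equation}\label{eq:rho}
(4mK)^2\rho^{-3\kappa/4}\leq 1/2,
\end{equation}
and that (F3) with parameter $2\rho N$ gives at most $\rho^{c+1}$ cells.
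Finally, $n$ is large in terms of all these constants and $b$.

\emph{Step 1: expansion.}
Replace $\cF$ by a nonempty subset that maximizes $|\cF|^{1-\kappa}/L(\cF)$.
For the original set this ratio is at least $n^{\gamma-m\kappa}=n^{\gamma/2}$.
Hence now
\[
\Delta:=|\cF|/L(\cF)\geq n^{\gamma/2},
\]
and by maximality
\begin{equation}\label{eq:expand}
\bigl(|\cD|/|\cF|\bigr)^{1-\kappa}\leq L(\cD)/L(\cF)\qquad\text{for all }\cD\subseteq\cF.
\end{equation}
From here on, a fiber means its intersection with $\cF$.

\emph{Step 2: bundles that are far from few balls.}
The system has $N|\cF|$ balls, counted with multiplicity.
Apply (F3) with parameter $2\rho N$ to the sets of sites far from these balls.
We obtain at most $\rho^{c+1}$ cells, each crossed by at most $|\cF|/(2\rho)$ of the sets.

Call a site of $S$ \emph{heavy} if it is far from more than $|\cF|/(2\rho)$ of the balls.
There are at most $2\rho Nb$ heavy sites.
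Let $\mathcal C$ consist of the intersections with $\cU$ of those cells that contain a non-heavy site of $S$.
If $C\in\mathcal C$ is far from a ball, then either this non-heavy site is far from it, or the set of the ball crosses the cell.
So each $C\in\mathcal C$ is far from at most $|\cF|/\rho$ of the balls.

At most $2\rho Nb\,L(\cF)\leq|\cF|/4$ tuples have a heavy first entry.
At most $|\cF|/4$ tuples lie in a fiber of size less than $\Delta/4$.
Call the remaining tuples \emph{good}.

\emph{Step 3: choosing a threshold.}
For $C\in\mathcal C$ and $\sigma\in\cF$ let
\[
\Gamma(C,\sigma)=\{a\in[t]^e\mid C\text{ is far from }y(\sigma,a)\}.
\]
For $0\leq u\leq U$, let $\mu_u(\sigma)$ be the number of $C\in\mathcal C$ with $|\Gamma(C,\sigma)|\geq4^{-u}N$.
If $\sigma$ is good, then its first entry lies in a bundle of $\mathcal C$, and this bundle is far from all $N$ balls of $\sigma$.
So, with $\Lambda=\rho^{\kappa/4}$,
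\[
1\leq\mu_0(\sigma)\leq\dots\leq\mu_U(\sigma)\leq\rho^{c+1}<\Lambda^U.
\]
The $U+1$ integers $\lfloor\log_\Lambda\mu_u(\sigma)\rfloor$ take at most $U$ values, so two consecutive ones are equal.
By the pigeonhole principle there are $u<U$, a number $D\geq1$, and a set $\cA$ of at least $|\cF|/(2U^2)$ good tuples such that
\begin{equation}\label{eq:level}
D\leq\mu_u(\sigma)\leq\mu_{u+1}(\sigma)<\Lambda D\qquad\text{for all }\sigma\in\cA.
\end{equation}
Put $\cB_C=\{\sigma\in\cA\mid |\Gamma(C,\sigma)|\geq4^{-u-1}N\}$.
Then $|\cB_C|\leq|\cF|/\rho$ by Step~2, and $\sum_C|\cB_C|\leq\Lambda D|\cA|$ by~\eqref{eq:level}.

\emph{Step 4: a sparse direction.}
Let $\cD_C$ be the set of $\sigma\in\cB_C$ such that each of the $m$ fibers $X$ through $\sigma$ satisfies $|X\cap\cB_C|\geq|X|/K$.
Every fiber that meets $\cD_C$ contains at least $\Delta/(4K)$ tuples of $\cB_C$.
Writing $\beta=|\cB_C|/|\cF|\leq1/\rho$, we get
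\[
L(\cD_C)\leq 4mK|\cB_C|/\Delta=4mK\beta\, L(\cF).
\]
We have $4mK\beta\leq1$ by~\eqref{eq:rho}, and $1/(1-\kappa)\geq1+\kappa$.
So~\eqref{eq:expand} gives
\[
|\cD_C|\leq(4mK\beta)^{1+\kappa}|\cF|\leq(4mK)^2\rho^{-\kappa}|\cB_C|.
\]
Summing over $C$ and using~\eqref{eq:rho}, we obtain $\sum_C|\cD_C|\leq D|\cA|/2$.
Hence at least half of the tuples $\sigma\in\cA$ lie in fewer than $D$ of the sets $\cD_C$.
By~\eqref{eq:level}, each such $\sigma$ has a bundle $C(\sigma)$ with
\[
|\Gamma(C(\sigma),\sigma)|\geq4^{-u}N\qquad\text{and}\qquad\sigma\notin\cD_{C(\sigma)}.
\]
Consequently there are a direction $h$ and a set $\cA'\subseteq\cA$ of at least $\eta|\cF|$ such tuples with the following property.
For every $\sigma\in\cA'$, the fiber $X$ through $\sigma$ in direction $h$ satisfies $|X\cap\cB_{C(\sigma)}|<|X|/K$.

\emph{Step 5: a new row within one fiber.}
Call a fiber $X$ in direction $h$ \emph{rich} if $|X\cap\cA'|\geq\eta|X|/2$.
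The rich fibers contain at least $\eta|\cF|/2$ tuples.
Fix a rich fiber $X$ and let $Y=X\cap\cA'$.
For each $\sigma\in Y$, the set $\cB_{C(\sigma)}$ contains $\sigma$, and it contains fewer than $|X|/K\leq|Y|/(2M)$ elements of $Y$.
Join distinct $\sigma,\sigma'\in Y$ if $\sigma'\in\cB_{C(\sigma)}$ or $\sigma\in\cB_{C(\sigma')}$.
This graph has average degree less than $|Y|/M-1$, so by Tur\'an's theorem it has an independent set $\sigma_1,\dots,\sigma_M$.

Color each pair $l<l'$ by the triple
\[
\bigl(\Gamma(C(\sigma_l),\sigma_l),\ \Gamma(C(\sigma_l),\sigma_{l'}),\ \Gamma(C(\sigma_{l'}),\sigma_l)\bigr).
\]
Take a monochromatic set of size $t'+1$, with color $(\Gamma_0,\Gamma_1,\Gamma_2)$, and renumber its first $t'$ members as $\sigma_1,\dots,\sigma_{t'}$.
We have $|\Gamma_0|\geq4^{-u}N$, and by independence $|\Gamma_1|,|\Gamma_2|<4^{-u-1}N$.
So $\Gamma_0\setminus(\Gamma_1\cup\Gamma_2)$ has density at least $4^{-U}$.
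By (F5) it contains a product $\Pi$ of $e$ sets of size $t'$.
(For $e=0$, $\Pi$ is the single point of $[t]^0$.)
Thus
\begin{equation}\label{eq:row}
C(\sigma_l)\text{ is far from }y(\sigma_{l'},a)\iff l=l',\qquad\text{for }a\in\Pi,\ l,l'\in[t'].
\end{equation}

\emph{Step 6: the same row for many fibers.}
The list $(\Pi,C(\sigma_1),\dots,C(\sigma_{t'}))$ takes at most $2^N\rho^{(c+1)t'}$ values.
So for one such list, the union $\cG$ of the rich fibers that produce it has $|\cG|\geq\lambda|\cF|$, where $\lambda>0$ does not depend on $n$.
As long as some fiber, in any direction, meets $\cG$ in a positive number of tuples smaller than $\lambda\Delta/2$, delete these tuples from $\cG$.
At most $\lambda|\cF|/2$ tuples are deleted, so $\cG$ stays nonempty.

Let $\cF'\subseteq S^{m-1}$ be obtained from $\cG$ by forgetting coordinate $h$.
Every fiber of $S^{m-1}$ that meets $\cF'$ contains at least $\lambda\Delta/2$ of its tuples.
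Hence $|\cF'|\geq\lambda\Delta L(\cF')/(2m)$, and $\cF'$ is $(\gamma/4)$-thick for large $n$.

Each $\tau\in\cF'$ corresponds to a rich fiber that produces the chosen list.
Using the tuples $\sigma_1,\dots,\sigma_{t'}$ of that fiber, define $y(\tau,(a,l))=y(\sigma_l,a)$ for $a\in\Pi$ and $l\in[t']$.
Restrict the old rows to $\Pi$, and take the bundles of the list as row $e+1$.
The first condition of a system holds by~\eqref{eq:row}.
The second holds because every entry of $\tau$ is an entry of each $\sigma_l$.
\end{proof}

\section{Structural Complexity}\label{sec:complexity}

We first count labels, for which no general position is needed.
The number of faces then follows by standard arguments.

\begin{theorem}\label{thm:labels}
For every fixed $b$ and $\eps>0$, the number of distinct sets $\Far(y)$ with at most $b$ elements is $O(n^{d-1+\eps})$.
\end{theorem}
\begin{proof}
We may assume $b\geq d$ and $\eps\leq1$.
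Let $\gamma=\eps/b$.
Let $\cT_m\subseteq S^m$ be the set of tuples, with repetitions allowed, whose entries all lie in some set $\Far(y)$ of size at most $b$.
Every nonempty set to be counted is the set of entries of a tuple in $\cT_b$.

Let $d\leq m\leq b$ and suppose that $\cT_m$ is $\gamma$-thick.
Choosing a ball for each tuple gives a $\gamma$-thick $(m,0,t)$-system, for every $t$.
Apply Lemma~\ref{lem:step} $d$ times, choosing the sizes of the grids backwards from the constant $t_0$ of Theorem~\ref{thm:nogrid}.
This is legitimate because the complexity of the new bundles does not depend on these sizes.
For large $n$ we obtain a nonempty $(m-d,d,t_0)$-system.
Any one of its tuples gives a $t_0$-grid of depth $d$, contradicting Theorem~\ref{thm:nogrid}.

So for large $n$ and $d\leq m\leq b$, we have
\[
|\cT_m|\leq n^\gamma L(\cT_m)\leq m\,n^\gamma|\cT_{m-1}|.
\]
Since $|\cT_{d-1}|\leq n^{d-1}$, it follows that $|\cT_b|=O(n^{d-1+\eps})$.
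\end{proof}

From now on $S$ is in general position.
A set $J\subseteq S$ is \emph{$j$-shallow} if $J\subseteq\Touch(y)$ for some ball $y$ with $|\Far(y)|\leq j$.
Such a set has at most $d+1$ elements, and the empty set is $j$-shallow.
The next proof follows the perturbation argument in~\cite[Chapter~13]{BPR06}.

\begin{lemma}\label{lem:faces}
The number of faces of level at most $j$ in the arrangement of $S$ is at most a constant times the number of $j$-shallow sets.
\end{lemma}
\begin{proof}
For $y=(x,r)$ write $g_s(y)=\dist(x,s)-r$.
Choose a ball $y_F$ in each face $F$, and a compact axis-parallel box $\Omega\subset\R^d\times(0,\infty)$ containing all of them.
Take $\delta>0$ smaller than all nonzero values $|g_s(y_F)|$.
By compactness, we can take $\delta$ so small that the following holds for all $J,J'\subseteq S$ with $|J'|\leq j$.
If some $y\in\Omega$ has $|g_s(y)|\leq\delta$ for $s\in J$ and $g_s(y)\leq\delta$ for $s\notin J'$, then $J$ is $j$-shallow.

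Let $F$ be a face of level at most $j$, and let $T=\Touch(y_F)$.
For $s\notin T$ let $\chi_s=\pm1$ be the sign of $g_s$ on $F$.
Let $F'\subseteq F$ be the component containing $y_F$ of
\[
\{y\in\Omega\mid g_s(y)=0\text{ for }s\in T,\ \ \chi_sg_s(y)\geq\delta\text{ for }s\notin T\}.
\]
Choose $y\in F'$ for which $I=\{s\notin T\mid\chi_sg_s(y)=\delta\}$ is maximal under inclusion.
Then $T\cup I$ is $j$-shallow.
Let $Z$ be the component containing $y$ of
\begin{equation}\label{eq:Z}
\{y'\in\Omega\mid g_s(y')=0\text{ for }s\in T,\ \ \chi_sg_s(y')=\delta\text{ for }s\in I\}.
\end{equation}
The set $Z\cap F'$ is closed in $Z$.
It is also open in $Z$, because $Z$ is locally connected and, by maximality, all remaining inequalities are strict on $Z\cap F'$.
Thus $Z\subseteq F$.

Each $j$-shallow set gives rise to at most $3^{d+1}$ sets of the form~\eqref{eq:Z}, each with $O(1)$ components.
Every face of level at most $j$ contains one of these components, and the faces are disjoint.
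\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ convex sites of bounded complexity in $\R^d$, in general position and possibly intersecting.
For every $\eps>0$, the farthest Voronoi diagram of $S$ has complexity $O(n^{d-1+\eps})$.
More generally, for $1\leq j<n$, the diagrams $\cV_{n-1}(S),\dots,\cV_{n-j}(S)$ have total complexity $O(j^2n^{d-1+\eps})$.
\end{theorem}
\begin{proof}
Each face of these diagrams comes from a face of level at most $j$ in the arrangement, and each face of the arrangement appears in at most $d$ diagrams.
By Lemma~\ref{lem:faces}, it suffices to count the $j$-shallow sets.
We use the sampling argument of Clarkson and Shor~\cite{CS89}.

Put each site of $S$ into a sample $S'$ independently with probability $\pi=1/(2j)$.
Let $J$ be $j$-shallow, with witness $y$.
With probability at least $\pi^{d+1}(1-\pi)^j\geq\pi^{d+1}/2$, the sample contains $J$ and avoids $\Far(y)$.
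In that case, after a slight decrease of the radius of $y$, the sites of $S'$ far from it are exactly those of $\Touch(y)\cap S'$.
So $J$ is one of the at most $2^{d+1}$ subsets of a set counted by Theorem~\ref{thm:labels} for $S'$ and $b=d+1$.
The expectation of $|S'|^{d-1+\eps}$ is $O((n/j)^{d-1+\eps})$.
Hence the number of $j$-shallow sets is
\[
O\bigl(j^{d+1}(n/j)^{d-1+\eps}\bigr)=O(j^2n^{d-1+\eps}).\qedhere
\]
\end{proof}

In particular, let $j\leq n/2$ and fix $\delta>0$.
For all but a fraction $\delta$ of the orders $k$ with $j/2\leq n-k\leq j$, the diagram $\cV_k(S)$ has complexity
\[
O\bigl(k(n-k)\,n^{d-2+\eps}\bigr).
\]

\section{A Lower Bound for Line Segments}\label{sec:lower}

For constant $j$, Theorem~\ref{thm:main} is tight up to the factor $n^\eps$ by the lower bound of Barequet et al.~\cite{BPS24}.
The following construction covers the remaining values $j\leq n/2$.
It combines pencils of lines through the origin, which distinguish the direction and the angular size of a ball, with points on an axis, which distinguish its scale.

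\begin{theorem}\label{thm:lower}
For $4d\leq j\leq n/2$ there is a set $S$ of $n$ line segments in general position in $\R^d$ such that $\cV_{n-i}(S)$ has $\Omega(jn^{d-1})$ nonempty regions for every $i$ with $j/2\leq i\leq j$.
\end{theorem}
\begin{proof}
Let $N=\lfloor n/(2(d-1))\rfloor\geq n/(4d)$, let $G=\lfloor j/(20d)\rfloor$, and let $\alpha=1/(10N)$.
Note that $4G\leq N/2$.
For $h\in[d-1]$, pencil $h$ consists of the $N$ lines through the origin with directions
\[
u_{h,l}=\cos(l\alpha)\,e_h-\sin(l\alpha)\,e_d,\qquad l\in[N].
\]
Add the $j$ points $(1+l/(j+1))e_d$, $l\in[j]$.
Add copies of the $e_d$-axis until there are $n$ sites.

Choose integers $a_1,\dots,a_{d-1}\in(2G,N-2G]$ and $g\in[0,G]$.
There are at least $(N/2)^{d-1}(G+1)=\Omega(jn^{d-1})$ choices.
Put
\[
x=(\tan(a_1\alpha),\dots,\tan(a_{d-1}\alpha),1),\qquad w=\frac{\sin((g+\frac12)\alpha)}{\cos(a_1\alpha)}<\frac12,
\]
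and consider the ball with center $x$ and radius $\sqrt{|x|^2-w^2}$.
The line with direction $u_{h,l}$ is far from it if and only if $|u_{h,l}\cdot x|<w$, that is,
\[
|\sin((a_h-l)\alpha)|<w\cos(a_h\alpha).
\]
In pencil $1$ this means $|a_1-l|\leq g$.
All the angles are at most $1/10$ in absolute value.
So in any other pencil the condition implies $|a_h-l|<1.03(g+\frac12)$, and it defines an interval of at most $4g+1$ indices centered at $a_h$.
The set $A$ of far lines therefore determines $(a_1,\dots,a_{d-1},g)$, and
\[
|A|\leq(d-1)(4G+1)\leq j/5+j/4\leq j/2.
\]
After a slight decrease of $w$, the set $A$ is unchanged and no line touches the ball.

The ball meets the axis in the points $\lambda e_d$ with $\lambda_-\leq\lambda\leq\lambda_+$, where $\lambda_\pm=1\pm\sqrt{1-w^2}$.
Note that $\lambda_+>2\lambda_->0$.
Scaling the ball about the origin does not change its relation to any of the lines.
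Scale it so that $\lambda_-$ moves to a suitable position in $(1,2)$.
Then any prescribed number of the $j$ points are far from it, and the others lie in its interior.
Thus for each $A$ and each $i\in[j/2,j]$ there is a ball $y$ that touches no site, such that $\Far(y)$ consists of $A$ and $i-|A|$ points.

Only finitely many balls are involved.
We can therefore replace the lines by long segments and the points by short ones, and perturb the segments into general position, without changing any of the sets $\Far(y)$.
Their complements label distinct nonempty regions of $\cV_{n-i}(S)$.
\end{proof}

Summing over $i$ gives total complexity $\Omega(j^2n^{d-1})$, which matches Theorem~\ref{thm:main} up to the factor $n^\eps$.

\section{Extending to Other Distances and to Moving Sites}\label{sec:ext}

Let $B\subset\R^d$ be a fixed compact convex semi-algebraic set with the origin in its interior.
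It need not be symmetric, smooth or strictly convex.
Define $\dist(x,s)=\min\{r\geq0\mid(x+rB)\cap s\neq\emptyset\}$.
This includes the $L_p$ metrics for rational $p\geq1$ and for $p=\infty$.

\begin{theorem}\label{thm:convexdist}
Theorems~\ref{thm:labels} and~\ref{thm:main} hold for the convex distance function defined by $B$.
\end{theorem}
\begin{proof}
The distance function is semi-algebraic, and the distance functions of all sites have a common Lipschitz constant.
Apart from this, the proofs use only Lemma~\ref{lem:ray}, which we verify.
Let $r=\dist(x,s)>0$, and let $q=x+ru\in s$ with $u\in\partial B$.
A hyperplane through $q$ separates $s$ from the interior of $x+rB$.
Put $x_\tau=x-\tau u$ for $\tau\geq0$.
The body $x_\tau+(r+\tau)B$ is a dilation of $x+rB$ about $q$, so the same hyperplane separates its interior from $s$.
Hence $\dist(x_\tau,s)=r+\tau$.
On the other hand, $x+r'B\subseteq x_\tau+(r'+\tau)B$ for every $r'\geq0$.
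So $f_C(x_\tau)\leq f_C(x)+\tau$ for every bundle $C$.
\end{proof}

Now let each site be a convex set $s(\theta)$ that depends on a time $\theta\in\R$.
We assume that the motions belong to a fixed semi-algebraic family and that $\dist(x,s(\theta))$ is continuous.
General position now means that no ball touches more than $d+2$ sites at any time.

\begin{theorem}\label{thm:moving}
The farthest Voronoi diagram of $n$ moving convex sites in $\R^d$ sweeps out a subdivision of space-time with $O(n^{d+\eps})$ faces.
In particular, there are $O(n^{2+\eps})$ faces for moving line segments in the plane.
\end{theorem}
\begin{proof}
Repeat the proofs with centers $(x,\theta)\in\R^{d+1}$ and with $d+1$ in place of $d$.
Lemma~\ref{lem:ray} holds with a ray at the fixed time $\theta$.
In Theorem~\ref{thm:nogrid}, the sets $A(H)$ are closed within each time slice.
This suffices for an exit point to belong both to the set and to its boundary in $\R^{d+1}$.
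Nothing else changes.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We determined the worst-case exponent of the farthest Voronoi diagram of line segments in every dimension, and the total size of the diagrams of the highest orders, up to a factor $n^\eps$.
Three questions are not settled by our proof.

First, for a prescribed order $k\geq n/2$ we have only the bounds $\Omega((n-k)n^{d-1})$ and $O((n-k)^2n^{d-1+\eps})$.
The lower bound is nearly attained as an upper bound for most orders, and we conjecture that this holds for all of them.
In the plane it does, by~\cite{PZ14}.

Second, the constants come from Ramsey's theorem and grow very fast as $\eps$ decreases.
We do not know whether the factor $n^\eps$ can be removed.

Third, the argument does not cover the nearest-site diagram.
There, the analogue of the ray in Lemma~\ref{lem:ray} ends on the site, and bundles built from disjoint sites may intersect.
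Some restriction is unavoidable on that side, since $n$ hyperplanes have a nearest-site diagram of complexity $\Omega(n^d)$.

\end{document}
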